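\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\ord}{ord}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\N}{{\mathbf N}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\DR}{{\mathcal{DR}}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\bX}{{\mathbf X}}
\newcommand{\sS}{{\mathsf S}}
\newcommand{\sX}{{\mathsf X}}
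\newcommand{\ii}{{\mathrm i}}

\begin{document}
\title[The divisor matrix and $\GL(2,\Z)$]
{The Divisor Matrix, $\GL(2,\Z)$ and the Equation $\zeta(s)=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sin and Thompson represented $\SL(2,\Z)$ on Dirichlet series by integer
matrices of polynomial growth, with the standard unipotent element sent to
multiplication by $\zeta(s)$. The least possible exponent of growth for the
column sums of such a representation is shown to be
$\sup\{\Real(s)\mid\zeta(s)=-1\}$, a number between $1$ and $1.046$. It is
attained by an integral representation of $\GL(2,\Z)$, for which every series
in the orbit of $\zeta(s)$ converges for $\Real(s)>1$ and continues
meromorphically to the plane.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the growth of the matrices by which the modular
group can act on Dirichlet series. The \emph{divisor matrix} $D$ has rows and
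columns indexed by the positive integers, with $(i,j)$ entry $1$ when
$i\mid j$ and $0$ otherwise. Acting on the right of a sequence of coefficients,
it multiplies the corresponding Dirichlet series by $\zeta(s)$.
Thompson \cite{Th} placed $D$ in an infinite dihedral group of operators on
convergent Dirichlet series. Sin and Thompson \cite[Theorem 3.1]{ST} then found
a representation $\rho$ of $\SL(2,\Z)$ by integer matrices of polynomial
growth, filtered by standard $2$-dimensional modules, in which
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is sent to $D$.

Their theorem leaves the exponent of growth unspecified, and their
representation loses a good deal of convergence. The orbit of $\zeta(s)$
contains a series $\varphi(s)$, related to $\zeta(s)$ by a cubic equation,
which has branch points and has abscissa of convergence at least $1.8$
\cite[\S10]{ST}. (The cubic curve is studied further in \cite{ST2}.) They also
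extend $\rho$ to $\GL(2,\Z)$, but not by integer matrices \cite[\S7]{ST}.

One would like a representation which sends every series with bounded
coefficients to a series convergent for $\Real(s)>1$. We shall see that there
is none, and we determine the half-plane which takes the place of
$\Real(s)>1$. It is bounded by the abscissa
\begin{equation}\label{sigmastar}
\sigma_*=\sup\{\Real(s)\mid \Real(s)>1,\ \zeta(s)=-1\},
\qquad 1<\sigma_*<1.046 .
\end{equation}
Theorem~\ref{main} gives an integral representation of $\GL(2,\Z)$ which has
all the properties listed in the theorem of Sin and Thompson and whose $j$th
column sums are $O(j^{\sigma_*})$. It sends series with bounded coefficients to
series absolutely convergent for $\Real(s)>\sigma_*$. Theorem~\ref{lower} shows
that $\sigma_*$ cannot be lowered in either assertion, even if complex entries
are allowed. The orbit of $\zeta(s)$ itself behaves as well as possible: its
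members converge for $\Real(s)>1$ and have no branch points.

The construction in \cite{ST} passes through a Jordan form of $D$. Ours
starts from an involution $\tau$ which exchanges $\zeta$ with $\zeta^{-1}$ and
is congruent to the identity modulo $\zeta-\zeta^{-1}$. The divided difference
$(1-\tau)/(\zeta-\zeta^{-1})$ then yields a representation, by a formula
of the kind familiar from the work of Demazure and Lusztig on affine Hecke
algebras (see \cite{Lu}). The difficulty is to make $\tau$ integral and small
at the same time. We let $\tau$ move only the symmetric functions of the terms
$q^{-s}$, for $q$ in a finite set of large primes, and we obtain integrality by
rounding coefficients inside an exponential. That device is known for power
series; see Harbater \cite{Ha}. The number $\sigma_*$ enters through Bohr's
description of the values of $\log\zeta(s)$ by sums of convex sets
\cite[Chapter XI]{Ti}. The analogous suprema for the equations $\zeta(s)=a$,
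$a>0$, were found by Arias de Reyna and van de Lune \cite{AL}.

\section{Basic definitions and notation}
We keep the setting of \cite{ST}. Let $E$ be the complex vector space with
basis $\{e_n\}_{n\in\N}$, and let $\A$ be the ring of column-finite complex
matrices $A=(a_{i,j})_{i,j\in\N}$, acting on the left of $E$. The coefficient
of $n^{-s}$ in a formal Dirichlet series $f$ is written $f[n]$, and $\A$ acts
on the right of formal series by
\[
(f.A)[j]=\sum_i f[i]\,a_{i,j}.
\]
Thus $f.D=\zeta f$, and the $i$th row of $A$ is $i^{-s}.A$. The ring $\DR_0$
consists of those $A$ for which there are positive constants $C$, $c$ such that
$\abs{a_{i,j}}\leq Cj^c$ for all $i$, $j$ and $a_{i,j}=0$ for $i>Cj^c$. Its
elements preserve the space of series which converge somewhere
\cite[Lemma 2.1]{ST}.

Let $\ord f$ be the least $n$ with $f[n]\neq0$, so that
$\ord(fg)=\ord f\cdot\ord g$. Formal series form an integral domain, complete
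for the topology in which $f\to0$ means $\ord f\to\infty$. The words
\emph{formal} and \emph{continuous} refer to this topology. We denote by $\F$
the subring of series with integer coefficients. The continuous additive maps
$\F\to\F$ are exactly those given by integer matrices in $\A$. We fix the
notation
\[
x=\log\zeta,\qquad \omega=\zeta-\zeta^{-1}=2\sinh x,\qquad
g=\frac{x}{2\sinh x}.
\]
Here $g$ is obtained by formal substitution of $x$ in a power series. Note
that $0\leq x[n]\leq1$, $\ord\omega=2$ and $\omega g=x$.

For real $\sigma$, let $\W_\sigma$ be the Banach algebra of series with
\[
\norm{f}_\sigma=\sum_n\abs{f[n]}n^{-\sigma}<\infty .
\]
We shall use the theorem of Hewitt and Williamson \cite{HW} that
$f\in\W_\sigma$ is invertible in $\W_\sigma$ if $\abs{f(s)}$ is bounded away
from zero on $\Real(s)\geq\sigma$.

By a theorem of Bohr, $\zeta(s)$ assumes every nonzero value in $\Real(s)>1$
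\cite[Theorem 11.6 (C)]{Ti}, so $\sigma_*>1$. If $\zeta(s)=-1$ and
$\Real(s)=\sigma>1$, then
$\pi\leq\abs{\log\zeta(s)}\leq\log\zeta(\sigma)<\log(\sigma/(\sigma-1))$.
Hence $\sigma_*\leq e^\pi/(e^\pi-1)$, which justifies (\ref{sigmastar}).

\section{An action of $\GL(2,\Z)$ on Dirichlet series}
Put
\[
S=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad
T=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
X=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]
The group $\SL(2,\Z)$ has the presentation
$\langle S,T\mid S^4=1,\ S^2=(ST)^3\rangle$, and $\GL(2,\Z)$ is its semidirect
product with $\langle X\rangle$, where $XSX=S^{-1}$ and $XTX=T^{-1}$.

\begin{theorem}\label{main}
There are a representation $\rho:\GL(2,\Z)\to\A^\times$ and a number
$\delta>0$ for which the following hold.
\begin{enumerate}
\item[(a)] $E$ is the union of a chain $0=E_0\subset E_1\subset\cdots$ of
$\SL(2,\Z)$-submodules, each $E_i/E_{i-1}$ being the standard $2$-dimensional
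module.
\item[(b)] $\rho(T)=D$.
\item[(c)] All the matrices $\rho(Y)$ have integer entries.
\item[(d)] All the matrices $\rho(Y)$ lie in $\DR_0$.
\item[(e)] For each $Y$, the weighted column sums
$w_Y(j)=\sum_i i^\delta\abs{\rho(Y)_{i,j}}$ satisfy
\[
w_Y(j)=O(j^{\sigma_*})\qquad\text{and}\qquad
\sum_j w_Y(j)j^{-\sigma}<\infty\quad\text{for all }\sigma>\sigma_* .
\]
\item[(f)] There is a prime $q$ such that the orbit of $\zeta$ lies in
$\Z[\zeta,\zeta^{-1}]+q^{-s}\Z[\zeta,\zeta^{-1}]$.
\end{enumerate}
\end{theorem}

Parts (a)--(d), restricted to $\SL(2,\Z)$, make up \cite[Theorem 3.1]{ST}.
By (e), if $f[n]=O(n^\delta)$, then every series in the orbit of $f$ converges
absolutely for $\Real(s)>\sigma_*$. By (f), every series in the orbit of
$\zeta$ converges absolutely for $\Real(s)>1$ and is meromorphic on $\C$.
The next theorem shows that (e) is best possible.

\begin{theorem}\label{lower}
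Let $\rho:\SL(2,\Z)\to\A^\times$ be any representation satisfying \textup{(a)}
and \textup{(b)}.
\begin{enumerate}
\item[(i)] There is no $c<\sigma_*$ such that
$\sum_i\abs{\rho(S)_{i,j}}=O(j^c)$.
\item[(ii)] At least one of $1.\rho(S)$ and $(\log\zeta).\rho(S)$ has
abscissa of convergence $\geq\sigma_*$.
\item[(iii)] If $\rho$ also satisfies \textup{(c)} and \textup{(d)}, then for
some $c>0$ even the bound $\max_i\abs{\rho(S)_{i,j}}=O(j^c)$ fails.
\end{enumerate}
\end{theorem}

The two theorems are proved in Sections~\ref{proofmain} and \ref{prooflower}.
Both proofs use the following reformulation of (a) and (b). The relations in it
appear in \cite[\S9]{ST}.

\begin{lemma}\label{relations}
Let $\bS\in\A$. There is a representation of $\SL(2,\Z)$ satisfying
\textup{(a)} and \textup{(b)}, with $\rho(S)=\bS$, if and only if
\begin{equation}\label{rels}
\bS^2=-I\qquad\text{and}\qquad D\bS-\bS D^{-1}=I.
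\end{equation}
In that case each $\rho(Y)$ is an integer combination of the matrices $D^m$ and
$\bS D^m$, $m\in\Z$.
\end{lemma}
\begin{proof}
Put $R=\bS D$. When $\bS^2=-I$, we have $R+R^{-1}=\bS D-D^{-1}\bS$, and
conjugation by $D$ shows that the second relation is equivalent to
$R+R^{-1}=I$.

Suppose that (a) and (b) hold. The elements $S$ and $ST$ have finite order, so
they act semisimply on each $E_i$, with the same eigenvalues as on the standard
module. Hence $\bS^2=-I$ and $R+R^{-1}=I$.

Conversely, (\ref{rels}) gives $R^3=-I=\bS^2$, so $\rho$ exists. The additive
group spanned by the $D^m$ and $\bS D^m$ is stable under left multiplication by
$\bS$ and $D^{\pm1}$, so it contains every $\rho(Y)$. If $L_j$ is the span of
$e_1,\dots,e_j$, then $L_j+\bS L_j$ is therefore a finite-dimensional
submodule. Since $D$ is unitriangular, each composition factor contains a
vector $e\neq0$ fixed by $T$. Then $T(Se)=Se+e$ and $S(Se)=-e$, so this factor
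is a quotient of the standard module, which is simple. Refining the chain of
submodules $L_j+\bS L_j$ gives (a).
\end{proof}

\section{The series $g$}

\begin{proposition}\label{gbound}
We have $g\in\W_\sigma$ for all $\sigma>\sigma_*$, and
$g[n]=O(n^{\sigma_*})$.
\end{proposition}
\begin{proof}
For $\sigma>1$ let $\Sigma_\sigma$ be the spectrum of $x$ in $\W_\sigma$. A
character of $\W_\sigma$ sends the terms $p^{-s}$, $p$ prime, to arbitrary
numbers $a_p$ with $\abs{a_p}\leq p^{-\sigma}$. So
\[
\Sigma_\sigma=\Bigl\{-\sum_p\log(1-a_p)\ \Big|\
\abs{a_p}\leq p^{-\sigma}\Bigr\}.
\]
The function $\log(1-a)$ maps each disc $\abs a\leq a_0<1$ onto a convex set.
Hence $\Sigma_\sigma$ is convex. It is also stable under complex conjugation
and has $0$ as an interior point. These sets decrease as $\sigma$ increases,
and the union of those with $\sigma>\sigma_*$ is dense in $\Sigma_{\sigma_*}$.

Let $\sigma>\sigma_*$. We claim that $\zeta+1$ is bounded away from zero on
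$\Real(s)\geq\sigma$. Otherwise $\zeta(\sigma_k+\ii\gamma_k)\to-1$ along a
sequence with $\sigma_k\geq\sigma$, and we may assume that
$\sigma_k\to\sigma'<\infty$. By Montel's theorem we may also assume that
$\zeta(s+\ii\gamma_k)$ converges locally uniformly on $\Real(s)>1$. The limit
equals $-1$ at $\sigma'$ and tends to $1$ as $s\to+\infty$. Hurwitz's theorem
then gives solutions of $\zeta(s)=-1$ with real parts tending to
$\sigma'>\sigma_*$, a contradiction. By the theorem of Hewitt and Williamson,
$\zeta+1=e^x+1$ is invertible in $\W_\sigma$, so $\pi\ii\notin\Sigma_\sigma$.

Separating $\pi\ii$ from the convex set
$\bigcup_{\sigma>\sigma_*}\Sigma_\sigma$, we find $\theta\neq0$ with
\begin{equation}\label{separate}
\Real\bigl(\theta(\pi\ii-\xi)\bigr)\geq0\qquad
\text{for all }\xi\in\Sigma_{\sigma_*}.
\end{equation}
As $0$ is an interior point, $\Real(\theta\pi\ii)>0$. So $\Sigma_{\sigma_*}$
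contains no $k\pi\ii$ with $k\geq2$ and, by symmetry, none with $k\leq-2$.
Consequently, for a suitable constant $a$,
\[
\frac{\xi}{2\sinh\xi}=\phi(\xi)+\frac{a}{\pi\ii-\xi}
+\frac{\bar a}{-\pi\ii-\xi},
\]
with $\phi$ holomorphic near $\Sigma_{\sigma_*}$. The holomorphic functional
calculus gives $\phi(x)\in\W_{\sigma_*}$. It agrees with formal substitution,
since $x$ is nilpotent modulo each of the closed ideals $\{f\mid\ord f>N\}$.

As $x$ has real coefficients, it remains to prove both assertions for
$h=(\theta(\pi\ii-x))^{-1}$. Let $\sigma>\sigma_*$. Then $h\in\W_\sigma$, and
$\Real h(\sigma+\ii\gamma)\geq0$ for all real $\gamma$ by (\ref{separate}).
We now use Carath\'eodory's argument. For $n>1$,
\[
h[n]n^{-\sigma}=\lim_{N\to\infty}\frac1{2N}\int_{-N}^{N}
2\Real h(\sigma+\ii\gamma)\,n^{\ii\gamma}\,d\gamma ,
\]
so $\abs{h[n]}n^{-\sigma}\leq2\Real h[1]$. Let $\sigma$ decrease to
$\sigma_*$.
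\end{proof}

\section{Units with integer coefficients}
In this section and the next two, we write $\W$ and $\norm{\cdot}$ for
$\W_{\sigma_*}$ and its norm. Let $u$ be an indeterminate. For $\nu>1$, let
$\LL_\nu$ be the Banach algebra of power series $F=\sum_{j\geq0}F_ju^j$ over
$\W$ with $\abs F_\nu=\sum_j\norm{F_j}\nu^j<\infty$. Put
\[
\lambda=2^{(\sigma_*-1)/4},\qquad \mu=\lambda^2 .
\]
Let $\Omega(n)$ be the number of prime factors of $n$, counted with
multiplicity, and let $\{\beta\}$ be the fractional part of a real number
$\beta$.

Given a finite set $\Pi$ of primes, let $\RR$ be the ring of those $f\in\F$
which are supported on the integers prime to $\Pi$, and set
\[
\eta=\zeta\prod_{q\in\Pi}(1-q^{-s})\in\RR,\qquad y=\log\eta .
\]
Then $\norm y\leq\log\zeta(\sigma_*)$. The point of the next lemma is that its
constants do not depend on $\Pi$.

\begin{lemma}\label{unit}
There are an integer $r\geq2$ and a constant $M$ with the following property.
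For every $\Pi$ there exist $G_0,\dots,G_{r-2}\in(\eta^2-1)\RR$ such that
$\norm{G_j/y}\leq M$ and the polynomial
\[
U=1+(\eta^2-1)u+u(1-u)\sum_{j=0}^{r-2}G_ju^j
\]
is invertible in $\LL_\lambda$, with $\abs{U^{-1}}_\lambda\leq M$.
\end{lemma}
\begin{proof}
We shall choose a Dirichlet series $V$ whose coefficients $V[n]$ are real
polynomials in $u$. Any such series satisfies
\[
\eta^{2V}=1+(\eta^2-1)W,\qquad\text{where}\quad
W=\sum_{k\geq1}\binom Vk(\eta^2-1)^{k-1}.
\]
Take $V[1]=u$, so that $W[1]=u$. Let $n>1$, and suppose that for $1<d<n$ we
have chosen $V[d]$, divisible by $u(1-u)$ and of degree at most $\Omega(d)+1$.
The terms with $k\geq2$ contribute $W[n]-V[n]$, and this involves only the
$V[d]$ for proper divisors $d$ of $n$. It vanishes at $u=0$ and $u=1$, because
$\binom0k=\binom1k=0$. Its degree is at most $\Omega(n)+1$, because the $k$th
term has at most $k$ factors $V$, while $(\eta^2-1)^{k-1}$ accounts for at
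least $k-1$ prime factors of $n$. So we may write
\[
W[n]-V[n]=u(1-u)\sum_{j<\Omega(n)}\beta_ju^j,\quad\text{and set}\quad
V[n]=-u(1-u)\sum_{j<\Omega(n)}\{\beta_j\}u^j .
\]
Then $W[n]\in u(1-u)\Z[u]$. By induction, $V[n]=W[n]=0$ unless $n$ is prime to
$\Pi$. Since $\mu^{\Omega(n)}\leq n^{(\sigma_*-1)/2}$, we have
\[
\abs V_\mu\leq\mu+2\sum_{n>1}\Omega(n)\mu^{\Omega(n)+1}n^{-\sigma_*}<\infty .
\]

Put $\tilde U=\eta^{2V}=\exp(2yV)=\sum_j\tilde U_ju^j$. The exponential series
shows that $\tilde U$, $\tilde U^{-1}$ and $(\tilde U-1)/y$ have norms in
$\LL_\mu$ bounded by a constant $M_1$ independent of $\Pi$. Moreover
$\tilde U_0=1$, $\sum_j\tilde U_j=\eta^2$, and $\tilde U_j\in(\eta^2-1)\RR$ for
$j\geq1$. Choose $r\geq2$ with $\lambda^r\geq4M_1^2$, and let
\[
U=\sum_{j\leq r}\tilde U_ju^j+u\sum_{j>r}\tilde U_j .
\]
Then $\abs{U-\tilde U}_\lambda\leq2M_1\lambda^{-r}\leq1/(2M_1)$, so $U$ is
invertible in $\LL_\lambda$ and $\abs{U^{-1}}_\lambda\leq2M_1$. Finally,
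\[
U=1+(\eta^2-1)u+\sum_{k=2}^r\tilde U_k(u^k-u),
\]
which has the required form with $G_j=-(\tilde U_{j+2}+\dots+\tilde U_r)$. We
take $M=2M_1$.
\end{proof}

\section{Construction of the involution}
With $r$ as in Lemma~\ref{unit}, let $\Pi$ consist of $r$ primes
$q_1<\dots<q_r$. Put $z_k=q_k^{-s}$ and
\[
P(u)=\prod_{k=1}^r(1-z_ku)=1+P_1u+\dots+P_ru^r .
\]
Then $\F=\RR[[z_1,\dots,z_r]]$, and the subring of series symmetric in the
$z_k$ is $\B=\RR[[P_1,\dots,P_r]]$. It contains $\zeta=\eta/P(1)$. Set
\[
t=\zeta+\zeta^{-1}-2,\qquad t_0=\eta+\eta^{-1}-2,\qquad v=t-t_0,
\]
and let $\B_0\subseteq\B$ be the ring of formal sums $\sum_{m\geq0}a_mv^m$
with $a_m\in\RR$.

\begin{lemma}\label{Delta}
If $q_1$ is large enough, there is a polynomial
$\Delta(u)=\sum_{j=1}^r\Delta_ju^j$ with the following properties.
\begin{enumerate}
\item[(a)] $\Delta_j\in\omega\B_0$ for all $j$, and $\Delta(1)=\omega\eta$.
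\item[(b)] $\Delta_j\in x\W$ for all $j$.
\item[(c)] $P$ and $P+\Delta$ are invertible in $\LL_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\xi/(2\sinh\xi)$ is even, so it equals $\psi(2\cosh\xi-2)$ for a
power series $\psi$ over $\Q$. Thus $g=\psi(t)$ and
$\psi(t_0)=y/(\eta-\eta^{-1})$. Put $H_j=G_j/y$. Taylor's formula gives the
formal expansion
\[
gH_j=\sum_{m\geq0}F_{j,m}v^m,\qquad
F_{j,m}=\frac{\psi^{(m)}(t_0)}{m!}H_j .
\]
Each $F_{j,m}$ is a real series supported on the integers prime to $\Pi$, and
\[
F_{j,0}=\frac{\eta\,G_j}{\eta^2-1}\in\RR .
\]
Replace every coefficient of every $F_{j,m}$ by its integer part, and call the
resulting sum $F_j\in\B_0$. The term with $m=0$ is unchanged. Hence, provided
that $\norm v<1$, the error $\varepsilon_j=F_j-gH_j$ satisfies
\begin{equation}\label{error}
\norm{\varepsilon_j}\leq\zeta(\sigma_*)\sum_{m\geq1}\norm v^m .
\end{equation}
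Define
\[
\Delta(u)=\omega\Bigl(\eta u+u(1-u)\sum_{j=0}^{r-2}F_ju^j\Bigr).
\]
Part (a) is clear. We have $\omega F_j=xH_j+\omega\varepsilon_j$, and
$\omega\in x\W$ because $(\sinh\xi)/\xi$ is entire. So (b) holds when
$\norm v<1$. Furthermore,
\[
P+\Delta-U=(P-1)+(\omega\eta-\eta^2+1)u
+u(1-u)\sum_{j=0}^{r-2}\bigl((x-y)H_j+\omega\varepsilon_j\bigr)u^j .
\]
Now let $q_1\to\infty$, with $r$ fixed. Then $\abs{P-1}_\lambda$ and
$\norm{x-y}$ tend to zero. Hence so do $\norm{\omega\eta-\eta^2+1}$, $\norm v$
and, by (\ref{error}), $\norm{\varepsilon_j}$. As $\norm{H_j}\leq M$, it
follows that $\abs{P+\Delta-U}_\lambda\to0$. Since
$\abs{U^{-1}}_\lambda\leq M$, part (c) holds for large $q_1$.
\end{proof}

We now fix $\Pi$ and $\Delta$ as in the lemma. Since $\ord(P_j+\Delta_j)\geq2$,
there is a unique continuous $\RR$-algebra endomorphism $\tau$ of $\B$ with
\[
\tau(P_j)=P_j+\Delta_j\qquad(1\leq j\leq r).
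\]

\begin{lemma}\label{involution}
We have $\tau(\zeta)=\zeta^{-1}$ and $\tau^2=1$. The formula
$\partial f=(f-\tau f)/\omega$ defines a continuous map $\B\to\B$, and
\begin{equation}\label{nilhecke}
\tau\partial=\partial=-\partial\tau,\qquad \partial^2=0,\qquad
\partial(\zeta f)=f+\zeta^{-1}\partial f .
\end{equation}
\end{lemma}
\begin{proof}
We have $\tau(P(1))=\eta\zeta^{-1}+\omega\eta=\eta\zeta$, so
$\tau(\zeta)=\zeta^{-1}$. Therefore $\tau$ fixes $v$, and hence all of $\B_0$,
while $\tau(\omega)=-\omega$. It follows that $\tau(\Delta_j)=-\Delta_j$ and
$\tau^2=1$. If $f$ is a polynomial in the $P_j$ over $\RR$, then
$f-\tau f\in\omega\B$ by Lemma~\ref{Delta}(a). Division by $\omega$ halves
$\ord$, so this extends by continuity to all $f\in\B$, and $\partial$ is
continuous. The identities (\ref{nilhecke}) follow at once from the definition
of $\partial$.
\end{proof}

By a classical theorem of Artin, the monomials $z_1^{a_1}\cdots z_r^{a_r}$ with
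$0\leq a_k<k$ form a basis $\mathfrak B$ of $\Z[z_1,\dots,z_r]$ over
$\Z[P_1,\dots,P_r]$. Since the basis is homogeneous, it is also a basis of $\F$
over $\B$, and the coordinate maps are continuous. Write
\[
i^{-s}=\sum_{b\in\mathfrak B}f_{i,b}\,b,\qquad f_{i,b}\in\B .
\]

\begin{proposition}\label{rows}
There is $\delta>0$ such that, for each $b\in\mathfrak B$,
\[
\sum_{i\in\N}i^\delta\Bigl(\norm{f_{i,b}}+\norm{\tau f_{i,b}}
+\norm{(f_{i,b}-\tau f_{i,b})/x}\Bigr)<\infty .
\]
\end{proposition}
\begin{proof}
Define commuting matrices $Z_1,\dots,Z_r$ over $\Z[P_1,\dots,P_r]$ by
$z_kb=\sum_{b'}(Z_k)_{b,b'}b'$. If $i=m\prod_kq_k^{\alpha_k}$, with $m$ prime
to $\Pi$, then $f_{i,b}$ is $m^{-s}$ times the $(1,b)$ entry of
$Z^\alpha=\prod_kZ_k^{\alpha_k}$. Let $\tilde Z_k$ be obtained by applying
$\tau$ to the entries of $Z_k$. By Lemma~\ref{Delta}(b), the entries of $Z_k$,
$\tilde Z_k$ and $(Z_k-\tilde Z_k)/x$ lie in $\W$. We take as the norm of a
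matrix the sum of the norms of its entries.

Put $P_0=1$. Since $\sum_{j=0}^rP_jZ_k^{r-j}=0$, we have
\[
P(u)I=\sum_{j=0}^rP_ju^j\bigl(I-(uZ_k)^{r-j}\bigr)=(I-uZ_k)Q_k(u),
\]
where $Q_k$ is a matrix of polynomials in $u$ over $\Z[P_1,\dots,P_r]$. Thus
\[
\sum_{n\geq0}Z_k^nu^n=\frac{Q_k(u)}{P(u)},\qquad
\sum_{n\geq0}\tilde Z_k^nu^n=\frac{(\tau Q_k)(u)}{P(u)+\Delta(u)} .
\]
By Lemma~\ref{Delta}(c), the right sides have entries in $\LL_\lambda$. So
$\norm{Z_k^n}$ and $\norm{\tilde Z_k^n}$ are $O(\lambda^{-n})$, and
$\norm{Z^\alpha}$ and $\norm{\tilde Z^\alpha}$ are
$O(\lambda^{-\abs\alpha})$, where $\abs\alpha=\sum_k\alpha_k$.

Changing one factor at a time, we can write $Z^\alpha-\tilde Z^\alpha$ as a sum
of $\abs\alpha$ terms $Z^\beta(Z_k-\tilde Z_k)\tilde Z^\gamma$ with
$\abs\beta+\abs\gamma=\abs\alpha-1$. Hence
$\norm{(Z^\alpha-\tilde Z^\alpha)/x}=O(\abs\alpha\lambda^{-\abs\alpha})$. The
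series in the statement is therefore bounded by a constant multiple of
\[
\sum_m m^{\delta-\sigma_*}\sum_\alpha(1+\abs\alpha)
\bigl(q_r^\delta/\lambda\bigr)^{\abs\alpha}.
\]
This is finite if $\delta<\sigma_*-1$ and $q_r^\delta<\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}
Extend $\tau$ and $\partial$ to $\F$ by applying them to the coordinates with
respect to $\mathfrak B$. The identities $\tau^2=1$,
$\tau(\zeta f)=\zeta^{-1}\tau f$ and (\ref{nilhecke}) remain valid. The basis
$\mathfrak B$ falls into pairs $b$, $z_2b$, where $z_2$ does not divide $b$.
Define $\B$-linear maps $\iota$ and $\kappa$ on $\F$ by
\[
\iota(b)=z_2b,\quad\iota(z_2b)=-b,\qquad
\kappa(b)=b,\quad\kappa(z_2b)=-z_2b .
\]
They commute with $\tau$, $\partial$ and multiplication by $\zeta$, and they
satisfy $\iota^2=-1$, $\kappa^2=1$ and $\kappa\iota\kappa=-\iota$. Set
\[
\sS=\partial+\iota\tau,\qquad\sX=\kappa\tau .
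\]
From (\ref{nilhecke}) we obtain
\begin{gather*}
\sS^2=\partial^2+\iota(\partial\tau+\tau\partial)-1=-1,\qquad
\sS(\zeta f)=f+\zeta^{-1}\sS f,\\
\sX^2=1,\qquad\sX(\zeta f)=\zeta^{-1}\sX f,\qquad
\sX\sS\sX=\tau\partial\tau+\kappa\iota\kappa\tau=-\sS .
\end{gather*}
The maps $\sS$ and $\sX$ are continuous, so they are given by integer matrices
$\bS,\bX\in\A$. The first line says that $\bS$ satisfies (\ref{rels}). The
second says that $\bX^2=I$, $\bX D\bX=D^{-1}$ and $\bX\bS\bX=\bS^{-1}$. By
Lemma~\ref{relations}, the assignments $S\mapsto\bS$, $T\mapsto D$,
$X\mapsto\bX$ define a representation $\rho$ of $\GL(2,\Z)$ satisfying (a),
(b) and (c). Each $\rho(Y)$ is an integer combination of the matrices
\begin{equation}\label{span}
D^m,\quad\bS D^m,\quad\bX D^m,\quad\bX\bS D^m\qquad(m\in\Z).
\end{equation}
Since $\zeta=1.D$, $1.\bX=1$ and $1.\bS=z_2$, part (f) holds with $q=q_2$.

We turn to (e), with $\delta$ as in Proposition~\ref{rows}. Fix $Y$. By
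(\ref{span}) and (\ref{nilhecke}), and because $\partial f=g\cdot(f-\tau f)/x$
for $f\in\B$, the $i$th row of $\rho(Y)$ has the form
\[
i^{-s}.\rho(Y)=\sum_{b\in\mathfrak B}\Bigl(A_bf_{i,b}+A_b'\,\tau f_{i,b}
+gA_b''\,\frac{f_{i,b}-\tau f_{i,b}}{x}\Bigr).
\]
Here $A_b$, $A_b'$, $A_b''$ belong to
$\Z[\zeta^{\pm1},z_1,\dots,z_r]\subseteq\W$ and do not depend on $i$. Take
absolute values of coefficients, multiply by $i^\delta$ and sum over $i$.
Proposition~\ref{rows} yields $h_1,h_2\in\W$, with nonnegative coefficients,
such that
\[
w_Y(j)\leq h_1[j]+\sum_{d\mid j}\abs{g[j/d]}\,h_2[d].
\]
By Proposition~\ref{gbound} there is a constant $C$ with
$\abs{g[n]}\leq Cn^{\sigma_*}$, so
$w_Y(j)\leq j^{\sigma_*}(\norm{h_1}+C\norm{h_2})$. For $\sigma>\sigma_*$ the
same proposition gives
$\sum_jw_Y(j)j^{-\sigma}\leq\norm{h_1}+\norm g_\sigma\norm{h_2}<\infty$. This
proves (e).

Finally, if $\rho(Y)_{i,j}\neq0$ then, this entry being an integer, both
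$\abs{\rho(Y)_{i,j}}$ and $i^\delta$ are at most $w_Y(j)$. So (d) follows from
(e). \qed

\section{Proof of Theorem~\ref{lower}}\label{prooflower}
Now let $\rho$ be any representation satisfying (a) and (b). Write
$\sS f=f.\rho(S)$ and $\Phi(f)=f-\omega\,\sS f$. By Lemma~\ref{relations},
$\sS(\zeta f)=f+\zeta^{-1}\sS f$, which gives
\begin{equation}\label{intertwine}
\Phi(\zeta f)=\zeta^{-1}\Phi(f).
\end{equation}
The map $\Phi$ is linear and continuous, and $x$ is a formal power series in
$\zeta-1$. Hence $\Phi(x)=\log(\zeta^{-1})\Phi(1)=-x\Phi(1)$, that is,
\begin{equation}\label{key}
(\zeta-\zeta^{-1})\bigl(\sS x+x\,\sS1\bigr)=2x .
\end{equation}

\subsection*{Proof of (ii)}
Suppose that $\sS x$ and $\sS1$ both converge for $\Real(s)>c$, where
$1\leq c<\sigma_*$. Then (\ref{key}) holds as an identity of analytic
functions, first where all the series converge absolutely and then, by
continuation, for $\Real(s)>c$. This half-plane contains a point at which
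$\zeta(s)=-1$. There the left side vanishes, while $x(s)\neq0$ because
$e^{x(s)}=-1$. This is a contradiction.

\subsection*{Proof of (i)}
Suppose that the column sums of $\rho(S)$ are $O(j^c)$, where
$1\leq c<\sigma_*$. Then the coefficients of $\sS x$ and $\sS1$ are $O(n^c)$.
Let $f_N$ be the series obtained from $f$ by deleting the terms whose index has
a prime factor greater than $N$. The map $f\mapsto f_N$ is a ring homomorphism,
and $(\sS x)_N$ and $(\sS1)_N$ converge absolutely for $\Real(s)>c$. The partial
Euler products $\zeta_N$ tend to $\zeta$ locally uniformly in this half-plane.
By Hurwitz's theorem, one of them takes the value $-1$ there. Applying
$f\mapsto f_N$ to (\ref{key}) and evaluating at such a point, we reach the same
contradiction as before.

\subsection*{Proof of (iii)}
We play a Frobenius congruence against an upper bound, in the manner of
Dobrowolski \cite{Do}. Assume (c) and (d), and suppose that the entries of
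$\rho(S)$ are $O(j^c)$ for every $c>0$. The matrix of $\Phi$ is
$I-\rho(S)(D-D^{-1})$. Its entries are integers, they are $O(j^c)$ for every
$c>0$ by the divisor bound, and they vanish for $i>Cj^K$, with suitable
constants $C,K\geq1$.

Fix a prime $\ell>4\cdot3^{4K+5}$ and put $\chi(s)=\zeta(\ell s)$. Then
$\chi=\zeta^\ell+\ell A$ and $\chi^{-1}=\zeta^{-\ell}+\ell B$ with
$A,B\in\F$. Define
\[
\Phi_0=\Phi,\qquad\Phi_{m+1}(f)=\Phi_m(\chi f)-\chi^{-1}\Phi_m(f).
\]
Each $\Phi_m$ satisfies (\ref{intertwine}), so
$\Phi_{m+1}(f)=\ell(\Phi_m(Af)-B\Phi_m(f))$. Therefore every coefficient of
\begin{equation}\label{Gamma}
\Gamma_m=\Phi_m(1)=\sum_{k=0}^m\binom mk(-\chi^{-1})^{m-k}\Phi(\chi^k)
\end{equation}
is an integer divisible by $\ell^m$.

Next we locate a nonzero coefficient. Since $\Phi(f)\equiv f$ modulo
$\omega\F$, we have $\Gamma_m\equiv(\chi-\chi^{-1})^m$ modulo $\omega\F$. Consider
the continuous homomorphism $\F\to\Z[[u]]$ given by $2^{-s}\mapsto u$,
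$3^{-s}\mapsto-u/(1-u)$ and $p^{-s}\mapsto0$ for $p>3$. It sends $\zeta$ to $1$,
hence $\omega$ to $0$, and it sends $\chi^{-1}$ to
\[
(1-u^\ell)\bigl(1+u^\ell(1-u)^{-\ell}\bigr)=1+\ell u^{\ell+1}+\cdots .
\]
So the image of $\Gamma_m$ vanishes to order exactly $(\ell+1)m$. It follows
that $\Gamma_m[j]\neq0$ for some $j=2^a3^b$ with $a+b\leq(\ell+1)m$. For this
$j$ we have
\[
j\leq J:=3^{2\ell m}\qquad\text{and}\qquad\abs{\Gamma_m[j]}\geq\ell^m .
\]

On the other hand, for $k\in\Z$ and $N\geq1$,
\[
\sum_{n\leq N}\abs{\chi^k[n]}\leq N^{2/\ell}\norm{\chi^k}_{2/\ell}
\leq N^{2/\ell}\zeta(2)^{\abs k}\leq N^{2/\ell}2^{\abs k}.
\]
Use this in (\ref{Gamma}), with $N=J$ for the factor $\chi^{k-m}$ and $N=CJ^K$
for the argument of $\Phi$. Bounding the entries of the matrix of $\Phi$ with
$c=1/(2\ell)$, we obtain
\[
\abs{\Gamma_m[j]}=O\bigl(4^mJ^{2/\ell}J^{2K/\ell}J^{1/(2\ell)}\bigr)
=O\bigl((4\cdot3^{4K+5})^m\bigr),
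\]
with an implied constant independent of $m$. For large $m$ this contradicts the
lower bound $\ell^m$. \qed

\begin{remarks}
The exponent $\sigma_*$ is optimal for column sums and for half-planes of
convergence. For single entries, Theorem~\ref{main} gives the exponent
$\sigma_*$, and Theorem~\ref{lower}(iii) shows that each representation
satisfying (a)--(d) needs some positive exponent. We have not determined the
infimum of these exponents over all such representations.

The representation of Sin and Thompson has the additional feature that
$\rho(Y)_{i,j}=0$ for $i>2j$ \cite[\S6]{ST}. For ours we have shown this only
for $i>Cj^{\sigma_*/\delta}$, which is what membership of $\DR_0$ requires.
\end{remarks}

\end{document}
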